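\documentclass[]{amsart}

\usepackage{enumitem}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Cops and robbers on $mK_2$-free and $P_t$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We construct connected $mK_2$-free graphs with cop number $\lfloor 3m/2\rfloor-1$ and connected $P_t$-free graphs with cop number $\lfloor 3(t-1)/5\rfloor$. The previous general lower bounds were $m-1$ and $\lfloor (t-1)/2\rfloor$. We also show that, for $t\geq 7$, every connected $P_t$-free graph with an edge has a vertex whose closed neighbourhood is dominated by at most $t-3$ other vertices. This is a necessary condition for Sivaraman's conjecture that $t-3$ cops suffice.
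\end{abstract}

\maketitle

\section{Introduction}
	In the game of cops and robbers \cite{NW,Q,AF}, a team of cops and then a single robber choose starting vertices in a connected graph $G$. The two sides then take turns, beginning with the cops, and in a turn each piece of the side to play either crosses one edge or stays where it is. The cops win if one of them ever shares a vertex with the robber. The least number of cops that can force a win is the \emph{cop number} $c(G)$. Graphs are finite, except in Lemma \ref{escape} and Proposition \ref{infinite}.

	We write $P_t$ and $K_t$ for the path and the complete graph on $t$ vertices, $G_1+G_2$ for a disjoint union, $mG$ for the disjoint union of $m$ copies of $G$, and $\alpha(G)$ for the independence number. A \emph{linear forest} is a disjoint union of paths. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. Following \cite{T}, let $I_H$ be the supremum of $c(G)$ over all connected $H$-free graphs $G$. The study of this parameter starts with a result of Joret, Kami\'nski and Theis.

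	\begin{theorem}\cite{JKT}
		The value $I_H$ is finite exactly when $H$ is a linear forest. Moreover, $I_{P_t}\leq t-2$ for $t\geq 3$.
	\end{theorem}

	Sivaraman gave a short proof of the bound for paths and proposed that one cop can be saved.

	\begin{conjecture}\cite{S}\label{conj}
		If $t\geq 5$, then $I_{P_t}\leq t-3$.
	\end{conjecture}

	The other much-studied linear forests are the matchings. Here Turcotte settled a conjecture of Sivaraman and Testa \cite{ST}.

	\begin{theorem}\cite{T}\label{turcotte}
		We have $I_{2K_2}=2$, and $I_{mK_2}\leq 2m-2$ for every $m\geq 2$.
	\end{theorem}

	Chudnovsky, Norin, Seymour and Turcotte \cite{CNST} later strengthened the first statement to $I_{P_5}=2$. Conjecture \ref{conj} is open for every $t\geq 6$. See \cite{L,CM,C} for results on subclasses.

	It is asked in \cite{T} whether $2m-2$ is the right value for larger $m$. For both matchings and paths, the best general constructions that we are aware of come from the following theorem of Clow and Zaguia, whose case $k=3$ is due to Char, Maniya and Pradhan \cite{CMP}.

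	\begin{theorem}\cite{CZ}\label{cz}
		For each $k\geq 1$, some connected graph $G$ satisfies $c(G)=\alpha(G)=k$.
	\end{theorem}

	Such a graph is $(k+1)K_2$-free and $P_{2k+1}$-free. Thus $I_{mK_2}\geq m-1$ and $I_{P_t}\geq\lfloor (t-1)/2\rfloor$, and Clow and Meger \cite{CM} record the latter as the best known bound. In both cases the lower bound is about half of the upper bound.

	Our main goal is to get past this factor of two. In Section \ref{strategy} we prove that
	\[
		I_{mK_2}\geq \left\lfloor \frac{3m}{2}\right\rfloor-1 \quad (m\geq 2)
		\qquad\text{and}\qquad
		I_{P_t}\geq \left\lfloor \frac{3(t-1)}{5}\right\rfloor \quad (t\geq 3).
	\]
	The first inequality is an equality for $m=2$, and together with Theorem \ref{turcotte} it determines $I_{mK_2}$ asymptotically within a factor of $4/3$. The second holds with $P_t$ replaced by any linear forest on $t$ vertices. One family of graphs gives both bounds.

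	In Section \ref{pathtraps} we turn to the cops' side. The proofs in \cite{T} and \cite{CNST} have two steps: they find a position from which the robber cannot escape, and they force the game into it. We carry out the first step with $t-3$ cops for every $t\geq 7$. We have not been able to carry out the second. In particular, we do not prove Conjecture \ref{conj}, and we do not determine $I_{mK_2}$ for any $m\geq 3$.

\section{Traps}\label{traps}
	For a vertex $u$ of $G$, let $N[u]$ be the set consisting of $u$ and its neighbours, and for $X\subseteq V(G)$ let $N[X]=\bigcup_{x\in X}N[x]$. The following notion appears in \cite{W}, and its case $k=2$ is central to \cite{T}.

	\begin{definition}
		A vertex $u$ is a \emph{$k$-trap} if $N[u]\subseteq N[X]$ for some set $X\subseteq V(G)\setminus\{u\}$ with $|X|\leq k$.
	\end{definition}

	Our lower bounds come from graphs without traps, through the following standard observation.

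	\begin{lemma}\label{escape}
		Let $G$ be a connected graph, possibly infinite. Suppose that for every vertex $u$ and every $X\subseteq V(G)\setminus\{u\}$ with $|X|\leq k$, the vertex $u$ has a neighbour outside $N[X]$. Then $c(G)>k$.
	\end{lemma}
	\begin{proof}
		The hypothesis implies that $G$ has more than $k$ vertices. If $k$ cops start on the set $X$, then applying the hypothesis to any $u\notin X$ gives a vertex outside $N[X]$, and the robber starts there. Suppose now that the robber is on a vertex $u$ which is neither occupied by nor adjacent to a cop. The cops move to some set $X$ with $u\notin X$, and the robber answers by moving to a neighbour of $u$ outside $N[X]$. This can be repeated forever.
	\end{proof}

	We will obtain the hypothesis of this lemma from a weaker property which does not refer to the robber's position, and which can hold in a disconnected graph.

	\begin{definition}
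		A graph $G$ is \emph{$(k,M)$-spacious} if $|V(G)\setminus N[X]|\geq M$ for every set $X$ of fewer than $k$ vertices, including the empty set.
	\end{definition}

	\begin{lemma}\label{union}
		If $G_i$ is $(k_i,M)$-spacious for $1\leq i\leq r$, then $G_1+\dots+G_r$ is $(k_1+\dots+k_r,M)$-spacious.
	\end{lemma}
	\begin{proof}
		A set $X$ of fewer than $k_1+\dots+k_r$ vertices has fewer than $k_i$ vertices in some $G_i$. At least $M$ vertices of this $G_i$ lie outside $N[X]$.
	\end{proof}

	Clow and Zaguia prove Theorem \ref{cz} by adding random edges to a disjoint union of cliques. Their idea applies to any sufficiently spacious graph.

	\begin{proposition}\label{random}
		Let $k,M\geq 1$ and let $G_0$ be a $(k,M)$-spacious graph on $n\geq 2$ vertices. If
		\begin{equation}\label{condition}
			n^k\left(1-2^{-k}\right)^{M-1}+n^2\left(3/4\right)^{n-2}<1,
		\end{equation}
		then edges can be added to $G_0$ to obtain a connected graph $G$ with $c(G)\geq k$.
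	\end{proposition}
	\begin{proof}
		Form $G$ by turning each non-edge of $G_0$ into an edge, independently with probability $1/2$.

		Fix a vertex $u$ and a set $X$ of at most $k-1$ other vertices. In $G_0$ there are at least $M-1$ vertices $w\neq u$ outside $N[X]$. Each such $w$ is, with probability at least $2^{-k}$, adjacent in $G$ to $u$ and to no vertex of $X$. These events are independent, since they depend on disjoint sets of pairs. So the probability that none of them occurs is at most $(1-2^{-k})^{M-1}$. There are at most $n^k$ choices for $(u,X)$.

		Similarly, two given vertices have no common neighbour in $G$ with probability at most $(3/4)^{n-2}$. By \eqref{condition}, some outcome $G$ is connected and satisfies the hypothesis of Lemma \ref{escape} with $k-1$ in place of $k$.
	\end{proof}

	The added edges could create new induced paths and matchings. We therefore keep track of two parameters which they cannot increase.

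	\begin{definition}
		Let $\lambda_1(G)$ be the largest number of vertices in an induced subgraph of $G$ of maximum degree at most $1$. Let $\lambda_2(G)$ be the largest number of vertices in an induced linear forest of $G$.
	\end{definition}

	\begin{lemma}\label{monotone}
		Each of $\alpha$, $\lambda_1$ and $\lambda_2$ is additive over disjoint unions and does not increase when edges are added.
	\end{lemma}
	\begin{proof}
		The edgeless graphs, the graphs of maximum degree at most $1$ and the linear forests are three classes closed under disjoint unions and under taking subgraphs.
	\end{proof}

\section{Finding spacious graphs}\label{blocks}
	A large clique is $(1,M)$-spacious and has $\lambda_1=\lambda_2=2$, which accounts for the factor of two in the earlier bounds. In this section we find a $(3,M)$-spacious graph with $\lambda_1\leq 4$ and $\lambda_2\leq 5$. Three cliques would give $6$ for both parameters.

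	Let $q\equiv 3\pmod 4$ be a prime, so that $-1$ is not a square in $\F_q$. Equip $\F_q^4$ with the nondegenerate symmetric bilinear form
	\[
		x\cdot y=x_1y_1+x_2y_2+x_3y_3-x_4y_4.
	\]
	We will use twice that the Gram determinant of any basis is $-1$ times a nonzero square.

	A \emph{point} is a one-dimensional subspace, and we denote it by any vector spanning it. A point $x$ is \emph{square} if $x\cdot x$ is a nonzero square. This does not depend on the chosen vector.

	\begin{definition}
		The graph $\Gamma_q$ has the square points as its vertices, and two distinct square points $x,y$ are adjacent when $x\cdot y\neq 0$.
	\end{definition}

	The complement of $\Gamma_q$ is the four-dimensional case of the clique-free graphs of Bishnoi, Ihringer and Pepe \cite{BIP}, which refine a construction of Alon and Krivelevich \cite{AK}. Part (a) of Lemma \ref{forbidden} below is their clique-freeness.

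	\begin{lemma}\label{spacious}
		The graph $\Gamma_q$ is $(3,(q-1)/2)$-spacious.
	\end{lemma}
	\begin{proof}
		Since $\Gamma_q$ has at least two vertices, it is enough to consider sets $X=\{a,b\}$ with $a\neq b$. A square point is not orthogonal to itself, so the vertices outside $N[X]$ are exactly the square points in $U=\langle a,b\rangle^\perp$. Scale $a$ so that $a\cdot a=1$, and write $\langle a,b\rangle=\langle a,e\rangle$ with $a\cdot e=0$.

		Suppose first that $e\cdot e\neq 0$. Then the form is nondegenerate on $\langle a,e\rangle$, and hence on the two-dimensional space $U$. A nondegenerate binary quadratic form over $\F_q$ takes the value $1$ exactly $q-1$ or $q+1$ times \cite[Lemma 6.24]{LN}. Each square point contains two such vectors, so $U$ contains at least $(q-1)/2$ square points.

		Suppose now that $e\cdot e=0$. The form is nondegenerate on $a^\perp$, so there is $f\in a^\perp$ with $e\cdot f=1$. The Gram determinant of $a,e,f$ is $-1$. Therefore $\langle a,e,f\rangle^\perp$ is spanned by a vector $w$, and $a,e,f,w$ is a basis with Gram determinant $-(w\cdot w)$. It follows that $w\cdot w$ is a nonzero square. For each $\mu\in\F_q$, the vector $w+\mu e$ lies in $U$ and satisfies $(w+\mu e)\cdot(w+\mu e)=w\cdot w$. This gives $q$ distinct square points in $U$.
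	\end{proof}

	\begin{lemma}\label{forbidden}
		The following statements hold in $\Gamma_q$.
		\begin{enumerate}[label=(\alph*)]
			\item There are no four pairwise non-adjacent vertices.
			\item There are no five distinct vertices $a,b,b',d,d'$ such that no edge joins two of the three sets $\{a\}$, $\{b,b'\}$, $\{d,d'\}$.
			\item There is no induced $P_6$.
		\end{enumerate}
	\end{lemma}
	\begin{proof}
		(a) Four pairwise orthogonal square points would form a basis whose Gram determinant is a square, whereas $-1$ is not a square.

		(b) The vectors $b,b'$ span a two-dimensional subspace of $a^\perp$, which does not contain $a$. So $\langle a,b,b'\rangle^\perp$ has dimension one, and it cannot contain both $d$ and $d'$.

		(c) Suppose that $p_1,\dots,p_6$ is an induced path. The $5\times 5$ matrix with entries $p_i\cdot p_{j+1}$, where $1\leq i,j\leq 5$, vanishes for $j>i$ and is nonzero for $j=i$. It therefore has rank $5$, which is impossible for products of vectors in a four-dimensional space.
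	\end{proof}

	\begin{lemma}\label{forests}
		We have $\alpha(\Gamma_q)\leq 3$, $\lambda_1(\Gamma_q)\leq 4$ and $\lambda_2(\Gamma_q)\leq 5$.
	\end{lemma}
	\begin{proof}
		The first bound is Lemma \ref{forbidden}(a).

		A graph on five vertices with maximum degree at most $1$ has an isolated vertex, and its other four vertices split into two pairs with no edge between the pairs. This is excluded by Lemma \ref{forbidden}(b).

		Finally, suppose that $F$ is an induced linear forest on six vertices. A path on $r$ vertices has independence number $\lceil r/2\rceil$, so $\alpha(F)\leq 3$ forces every component of $F$ to have even order. Thus $F$ is $P_6$, $P_4+P_2$ or $3P_2$. The first is excluded by Lemma \ref{forbidden}(c). The other two contain an induced $K_1+2K_2$, which is excluded by Lemma \ref{forbidden}(b).
	\end{proof}

	We can now collect the three building blocks of our construction.

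	\begin{proposition}\label{threeblocks}
		For each $d\in\{1,2,3\}$ there is a $(d,(q-1)/2)$-spacious graph $B_d$ on at most $q^4$ vertices with
		\[
			\alpha(B_d)\leq d,\qquad \lambda_1(B_d)\leq\lceil 4d/3\rceil,\qquad \lambda_2(B_d)\leq\lceil 5d/3\rceil.
		\]
	\end{proposition}
	\begin{proof}
		Take $B_1=K_q$, and take $B_3=\Gamma_q$, which works by Lemmas \ref{spacious} and \ref{forests}. Fix a vertex $a$ of $\Gamma_q$ and let $B_2=\Gamma_q-N[a]$. Applying Lemma \ref{spacious} to sets containing $a$ shows that $B_2$ is $(2,(q-1)/2)$-spacious. Since $B_2+K_1$ is an induced subgraph of $\Gamma_q$, Lemma \ref{forests} gives $\alpha(B_2)\leq 2$, $\lambda_1(B_2)\leq 3$ and $\lambda_2(B_2)\leq 4$.
	\end{proof}

\section{A winning strategy for the robber}\label{strategy}
	We now put the blocks together and prove the main result, which strengthens Theorem \ref{cz}.

	\begin{theorem}\label{main}
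		For every $k\geq 1$ there is a connected graph $G$ with
		\[
			c(G)=\alpha(G)=k,\qquad \lambda_1(G)\leq\left\lceil\frac{4k}{3}\right\rceil,\qquad \lambda_2(G)\leq\left\lceil\frac{5k}{3}\right\rceil.
		\]
	\end{theorem}
	\begin{proof}
		Write $k=3r+d$ with $r\geq 0$ and $d\in\{1,2,3\}$. For a prime $q\equiv 3\pmod 4$, let $G_0=rB_3+B_d$, with the blocks given by Proposition \ref{threeblocks}. By Lemma \ref{union}, $G_0$ is $(k,M)$-spacious for $M=(q-1)/2$. Its order $n$ satisfies $M\leq n\leq kq^4$. As $k$ is fixed, \eqref{condition} holds once $q$ is large enough, and there are arbitrarily large primes congruent to $3$ modulo $4$.

		Proposition \ref{random} now gives a connected graph $G$, obtained from $G_0$ by adding edges, with $c(G)\geq k$. By Lemma \ref{monotone},
		\[
			\alpha(G)\leq 3r+d=k,\qquad
			\lambda_1(G)\leq 4r+\left\lceil\frac{4d}{3}\right\rceil=\left\lceil\frac{4k}{3}\right\rceil,\qquad
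			\lambda_2(G)\leq 5r+\left\lceil\frac{5d}{3}\right\rceil=\left\lceil\frac{5k}{3}\right\rceil.
		\]
		Cops placed on a maximum independent set dominate $G$, so $c(G)\leq\alpha(G)$. Hence both are equal to $k$.
	\end{proof}

	\begin{corollary}\label{general}
		If $H$ is a linear forest on $h\geq 3$ vertices, then $I_H\geq\lfloor 3(h-1)/5\rfloor$. If in addition $H$ has maximum degree at most $1$, then $I_H\geq\lfloor 3(h-1)/4\rfloor$.
	\end{corollary}
	\begin{proof}
		For $k=\lfloor 3(h-1)/5\rfloor$, the graph of Theorem \ref{main} has $\lambda_2(G)\leq h-1$. For $k=\lfloor 3(h-1)/4\rfloor$, it has $\lambda_1(G)\leq h-1$. In the respective cases it is $H$-free.
	\end{proof}

	Since $\lfloor 3(2m-1)/4\rfloor=\lfloor 3m/2\rfloor-1$, we obtain the announced bounds, which we display with the upper bounds of \cite{T} and \cite{JKT}.

	\begin{corollary}\label{bounds}
		For all $m\geq 2$ and $t\geq 3$,
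		\[
			\left\lfloor\frac{3m}{2}\right\rfloor-1\leq I_{mK_2}\leq 2m-2
			\qquad\text{and}\qquad
			\left\lfloor\frac{3(t-1)}{5}\right\rfloor\leq I_{P_t}\leq t-2.
		\]
	\end{corollary}

	For example, $I_{4K_2}$ is $5$ or $6$, and there is a connected $P_8$-free graph with cop number $4$. The lower bound for paths exceeds $\lfloor (t-1)/2\rfloor$ for every $t\geq 10$.

	For infinite graphs, a routine vertex-by-vertex construction reaches the values $2m-2$ and $t-3$. Any upper bound below these values must therefore use finiteness.

	\begin{proposition}\label{infinite}
		For $m\geq 2$ there is a countable connected $mK_2$-free graph with cop number at least $2m-2$. For $t\geq 5$ there is a countable connected $P_t$-free graph with cop number at least $t-3$.
	\end{proposition}
	\begin{proof}
		Let $k=2m-3$ in the first case and $k=t-4$ in the second. Choose a sequence $X_1,X_2,\dots$ of sets of at most $k$ positive integers such that $X_i\subseteq\{1,\dots,i-1\}$ for each $i$, and such that every set of at most $k$ positive integers occurs infinitely often. Define a graph on the positive integers by joining $i$ to every $j<i$ with $j\notin X_i$.

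		The graph is connected, since the empty set occurs infinitely often. If $|X|\leq k$ and $u\notin X$, then any $i>u$ with $X_i=X$ is a neighbour of $u$ outside $N[X]$. By Lemma \ref{escape}, the cop number exceeds $k$. In any finite induced subgraph, the largest vertex is non-adjacent to at most $k$ of the others. But every vertex of $mK_2$ is non-adjacent to $2m-2$ others, and every vertex of $P_t$ is non-adjacent to at least $t-3$ others.
	\end{proof}

\section{Traps in \texorpdfstring{$P_t$}{Pt}-free graphs}\label{pathtraps}
	If $k$ cops win on a connected graph with an edge, then the graph has a $k$-trap: otherwise the robber could always stay on or move to a vertex outside the closed neighbourhoods of the cops. Conjecture \ref{conj} thus predicts the existence of $(t-3)$-traps in $P_t$-free graphs. Structural results of this kind are proved in \cite{T} for $2K_2$-free graphs and in \cite{CNST} for $P_5$-free graphs. Here we confirm the prediction for $t\geq 7$. We grow induced paths as in the Gy\'arf\'as path argument used in \cite{S}, and the extremal choice at the end plays the role of the induction on $G-N[u]$ in \cite{T}.

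	Throughout this section, let $k\geq 4$ and let $\widehat G$ be a connected $P_{k+3}$-free graph which has an edge and has no $k$-trap. We will show that $\widehat G$ cannot exist. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. A set is \emph{connected} if it is non-empty and induces a connected subgraph. We identify an induced path with its vertex set.

	\begin{lemma}\label{step}
		Let $u\in V(\widehat G)$ and $X\subseteq V(\widehat G)\setminus\{u\}$. Suppose that $|X|\leq k-1$, or that $|X|=k$ and $u$ has a neighbour in $X$. Then $u$ has a neighbour outside $N[X]$.
	\end{lemma}
	\begin{proof}
		In the first case we may add a neighbour of $u$ to $X$. So in both cases we may assume that $|X|\leq k$ and $u\in N[X]$. As $u$ is not a $k$-trap, some vertex of $N[u]$ lies outside $N[X]$, and this vertex is not $u$.
	\end{proof}

	A \emph{tail} of a connected set $B$ is an induced path $q_1,\dots,q_g$ disjoint from $B$, in which $q_1$ has a neighbour in $B$ and no other vertex does. We also allow the empty tail, with $g=0$. The next lemma shows that a path can be extended while avoiding all the neighbours of $B$, however large $B$ is.

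	\begin{lemma}\label{extend}
		Let $B$ be a connected set with a tail $Q=q_1,\dots,q_g$, and let $T=v_1,\dots,v_a$ be an induced path anticomplete to $B\cup Q$. Suppose that $2\leq a\leq k+1$ and $a+g\geq k+1$. Then $T$ extends to an induced path $v_1,\dots,v_{k+2}$ anticomplete to $B\cup Q$.
	\end{lemma}
	\begin{proof}
		It suffices to add one vertex, since the argument can then be repeated. Let $j=k+1-a$, so that $0\leq j\leq g$, and let
		\[
			X=\{v_1,\dots,v_{a-1}\}\cup\{q_1,\dots,q_j\}.
		\]
		Then $|X|=k$, and Lemma \ref{step} gives a neighbour $w$ of $v_a$ outside $N[X]$. The path $v_1,\dots,v_a,w$ is induced, and $w\notin B\cup Q$ because $w$ is adjacent to $v_a$.

		Suppose that $w$ has a neighbour in $B\cup Q$. We claim that some induced path starts at $w$ and continues with at least $j+1$ vertices, all in $B\cup Q$. This is clear if $j=0$, so let $j\geq 1$. If $w$ has a neighbour in $B$, take a shortest path from $w$ to $q_1$ with interior in $B$, and follow it by $q_2,\dots,q_j$. The interior is non-empty because $w$ is not adjacent to $q_1$. If $w$ has no neighbour in $B$, let $i$ be least such that $w$ is adjacent to $q_i$. Then $i\geq j+1$, and we take $w,q_i,q_{i-1},\dots,q_1$. This proves the claim.

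		Putting $T$ in front of this path gives an induced path on at least $a+1+(j+1)=k+3$ vertices, a contradiction. So $w$ has no neighbour in $B\cup Q$, and we set $v_{a+1}=w$.
	\end{proof}

	Call a connected set \emph{remote} if it is anticomplete to some induced path on $k+2$ vertices.

	\begin{lemma}\label{start}
		The graph $\widehat G$ has a remote set.
	\end{lemma}
	\begin{proof}
		Let $bb'$ be an edge. There is a third vertex, since the vertices of $K_2$ are $1$-traps. Applying Lemma \ref{step} to it with $X=\{b,b'\}$ gives a vertex $v_1\notin N[\{b,b'\}]$. For $i=1,\dots,k-1$ in turn, apply Lemma \ref{step} to $v_i$ with $X=\{b,b',v_1,\dots,v_{i-1}\}$, and call the resulting neighbour $v_{i+1}$. Then $v_1,\dots,v_k$ is an induced path anticomplete to $\{b,b'\}$. Lemma \ref{extend}, with $B=\{b\}$ and the tail $b'$, shows that $\{b,b'\}$ is remote.
	\end{proof}

	\begin{lemma}\label{grow}
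		Every remote set of $\widehat G$ is contained in a larger remote set.
	\end{lemma}
	\begin{proof}
		Let $B$ be remote. Since $\widehat G$ is connected, some $y\notin B$ has a neighbour in $B$. Among the induced paths $p_1,\dots,p_{k+2}$ anticomplete to $B$, choose one which maximizes the number $r$ of consecutive vertices $p_{k+2},p_{k+1},\dots$ at its end that are not adjacent to $y$. Note that $y$ is not on this path. If $r\geq k+1$, then $p_2,\dots,p_{k+2}$ is anticomplete to $B\cup\{y\}$, and this set is remote by Lemma \ref{extend} with the empty tail. So we may assume that $r\leq k$.

		By Lemma \ref{step} with $X=\{y,p_3,\dots,p_{k+1}\}$, the vertex $p_{k+2}$ has a neighbour $s$ outside $N[X]$. This vertex lies neither on the path nor in $B$.

		Suppose that $s$ has no neighbour in $B$. Then $s,p_{k+2},\dots,p_3$ is an induced path on $k+1$ vertices anticomplete to $B$. Lemma \ref{extend} with the empty tail gives an induced path $w,p_3,\dots,p_{k+2},s$ anticomplete to $B$. Its last $r+1$ vertices are not adjacent to $y$, which contradicts the choice of $r$.

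		Hence $s$ has a neighbour $b\in B$. Moreover $s$ is adjacent to $p_2$, as otherwise $p_2,\dots,p_{k+2},s,b$ would be an induced $P_{k+3}$. We now choose a tail $Q$ of $B$ and a path $T$ as follows.
		\begin{itemize}
			\item If $s$ is adjacent to $p_1$, let $Q=s,p_1$ and $T=p_3,\dots,p_{k+1}$.
			\item Otherwise, let $Q=s,p_2,p_1$ and $T=p_4,\dots,p_{k+1}$.
		\end{itemize}
		In both cases $T$ is anticomplete to $B\cup Q$ and $|T|+|Q|=k+1$. Also $|T|\geq k-2\geq 2$. By Lemma \ref{extend}, the set $B\cup Q$ is remote.
	\end{proof}

	\begin{theorem}\label{trapexists}
		If $t\geq 7$, then every connected $P_t$-free graph with an edge has a $(t-3)$-trap.
	\end{theorem}
	\begin{proof}
		A counterexample is a graph $\widehat G$ as above, with $k=t-3$. It has a remote set by Lemma \ref{start}, and being finite it has a largest one. This contradicts Lemma \ref{grow}.
	\end{proof}

	In particular, for $t\geq 7$ no counterexample to Conjecture \ref{conj} can be certified by Lemma \ref{escape}.

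\section{Further directions}
	A constant factor still separates the two sides of each estimate in Corollary \ref{bounds}. We end with some questions about this gap.

	\begin{enumerate}
		\item Can Theorem \ref{trapexists} be turned into a proof of Conjecture \ref{conj}? The difficulty is visible in Lemma \ref{extend}. As the path grows, the set $X$ loses a vertex of $Q$ and gains a vertex of $T$. These sets are anticomplete, so a cop needs at least two turns to pass between them, and the robber may escape in the meantime.
		\item Does Theorem \ref{trapexists} hold for $t=6$? Our argument needs $k\geq 4$ only in the last step of Lemma \ref{grow}.
		\item Is $I_{3K_2}$ equal to $3$ or to $4$? By Proposition \ref{random}, the answer is $4$ if there are $(4,M)$-spacious graphs on $n$ vertices with $\lambda_1\leq 5$ and $M/\log n$ arbitrarily large.
		\item More generally, for some fixed $k$, are there $(k,M)$-spacious graphs with $M/\log n$ arbitrarily large and with $\lambda_1<4k/3$ or $\lambda_2<5k/3$? Using them as blocks in the proof of Theorem \ref{main} would raise the constant $3/2$ or $3/5$, respectively.
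	\end{enumerate}

\end{document}
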